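\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
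\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Av}{Av}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title[Stability of kinks and multi kink-solitons]{Asymptotic stability of kinks, multi kink-solitons and multi-solitons of derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-integrable derivative nonlinear Schr\"odinger equations with cubic and quintic terms. We prove that every half-kink, that is, every travelling front joining a plane wave to zero, is orbitally and asymptotically stable in the energy space. The same holds for a half-kink followed by any number of outgoing solitons without internal mode or resonance, and for sums of such solitons. The speeds only have to be distinct. The condition on the solitons is verified in explicit ranges. For $iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0$ with $-\frac3{40}\leq b<0$, it holds for all exponentially decaying solitons.
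\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
iu_t+u_{xx}+i\alpha|u|^2u_x+a|u|^2u+b|u|^4u=0,\qquad u(0)=u_0,
\end{equation}
where $(t,x)\in\R\times\R$, $\alpha,a\in\R$ and $b<0$. An additional term $i\beta u^2\overline{u_x}$ can be allowed. Indeed, the gauge transform
\begin{equation}\label{gauge}
u\mapsto u\exp\Big(-\frac{i\beta}2\int_x^\infty|u|^2\Big)
\end{equation}
removes it and changes $(\alpha,b)$ into $(\alpha-\beta,\,b+\frac14\beta(\alpha-2\beta))$.

For $\alpha=1$, $a=0$, the orbital stability of one soliton was studied by Colin and Ohta \cite{CO} when $b=0$, by Ohta \cite{Oh} when $b>0$ and by Hayashi \cite{Ha} when $b<0$. The algebraic soliton for $b=0$ was recently treated by Shen, Wu and Yang \cite{SWY}. The case $b=0$ is integrable, and Jenkins, Liu, Perry and Sulem \cite{JLPS} proved soliton resolution there for generic data in a weighted space. Still for $b=0$, Le Coz and Wu \cite{LW} obtained the orbital stability of sums of solitons by the method of Martel, Merle and Tsai \cite{MMT}. They need the ratios $2(\omega_j-\omega_{j-1})/(c_j-c_{j-1})$ formed with the frequencies and speeds to be positive and to lie between $c_{j-1}$ and $c_j$. For $\alpha=0$, Martel \cite{M22} proved the asymptotic stability of one soliton in an explicit range of frequencies; see also \cite{Ri}, and \cite{Pe} for multi-solitons in higher dimensions.

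Equation \eqref{eq} also has half-kinks, which tend to a plane wave on one side and to zero on the other. Solutions made of a half-kink and of solitons were constructed by Le Coz, Li and Tsai \cite{LLT} for classical Schr\"odinger equations, and by Phan \cite{Ph} for derivative equations. The stability of kink-soliton solutions is listed as an open problem by Le Coz and Tsai \cite{LT}. For derivative equations the question is raised in \cite[Remark 1.7]{Ph} already for a single half-kink. The only nonlinear result known to us is due to Holmer, Kevrekidis and Pelinovsky \cite{HKP}, who proved the orbital stability of one half-kink when $\alpha=0$.

Our aim is to prove both the orbital and the asymptotic stability of these solutions.

\subsection{Multi kink-solitons}

For $p=(\omega,c)\in\R^2$ we set
\[
\nu=\omega-\frac{c^2}4,\qquad a_c=a-\frac{\alpha c}2,\qquad g=b+\frac{3\alpha^2}{16},\qquad W(\rho)=\nu\rho-\frac{a_c}2\rho^2-\frac g3\rho^3.
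\]
We always assume $\nu>0$. Let $\Phi>0$ solve $\Phi''=W'(\Phi^2)\Phi$ and $(\Phi')^2=W(\Phi^2)$, and put
\[
\phi_p(y)=\Phi(y)\exp\Big(-\frac{i\alpha}4\int_0^y\Phi^2\Big),\qquad R(p,\theta,x_0)(x)=e^{i\theta+\frac i2c(x-x_0)}\phi_p(x-x_0).
\]
Then $R(p,\omega t,ct)$ solves \eqref{eq}, and $G_p(\phi_p)=0$, where
\[
G_p(U)=-U''+\nu U-i\alpha|U|^2U'-a_c|U|^2U-b|U|^4U.
\]
If the first positive zero of $W$ is simple, we take $\Phi$ even and obtain a \emph{soliton}. If $g<0$, $a_c>0$ and $\nu=3a_c^2/(16|g|)$, then $W=\nu\rho(1-\rho/\rho_*)^2$ with $\rho_*=3a_c/(4|g|)$, and we obtain the \emph{half-kink}
\[
\Phi^2(y)=\frac{\rho_*}{1+e^{2\sqrt\nu y}}.
\]
The opposite orientation is covered by $x\mapsto-x$, which changes $\alpha$ into $-\alpha$.

With $k_*=\frac c2-\frac\alpha4\rho_*$, the energy space of a half-kink is
\[
X=\big\{u\in H^1_{\rm loc}(\R):\ u_x-ik_*u\in L^2(\R),\ u\in L^2(0,\infty),\ |u|^2-\rho_*\in L^2(-\infty,0)\big\}.
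\]
The Cauchy problem in $X$ is treated in Lemma \ref{cauchy}. Let $V=R_0+R_1+\dots+R_K$, where $R_0$ is a half-kink centred at $x_0$ and $R_1,\dots,R_K$ are solitons. We define
\[
\dist(u,V)=\norm{u-V}_{H^1(x>x_0)}+\norm[\big]{|u|-|R_0|}_{L^2(x<x_0)}+\norm{(u/R_0)_x}_{L^2(x<x_0)}.
\]
This allows all $H^1$ perturbations, as well as unbounded drifts of the phase at $-\infty$.

Let $\cL_p=G_p'(\phi_p)$, which is a symmetric $\R$-linear operator.

\begin{definition}\label{adm}
A soliton is \emph{admissible} if it has no internal mode and no threshold resonance. That is, for $0<\lambda\leq\nu$ the equation $if_t=\cL_pf$ has no nonzero bounded solution of the form
\begin{equation}\label{mode}
f(t,y)=F_+(y)e^{-i\lambda t}+\overline{F_-(y)}e^{i\lambda t}.
\end{equation}
\end{definition}

Here is our main result.

\begin{theorem}\label{main}
Let $K\geq0$. Let $p_0^0$ be the parameter of a half-kink and $p_1^0,\dots,p_K^0$ those of admissible solitons, where $p_j^0=(\omega_j^0,c_j^0)$ and
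\[
c_0^0<c_1^0<\dots<c_K^0.
\]
There exist $C,\gamma,\delta_*,L_*>0$ with the following property. Let $V^0=\sum_{j=0}^KR(p_j^0,\theta_j^0,x_j^0)$ and $u_0\in X$ satisfy
\[
x_j^0-x_{j-1}^0\geq L\geq L_*\quad(1\leq j\leq K),\qquad \dist(u_0,V^0)\leq\delta\leq\delta_*.
\]
Then the solution $u$ of \eqref{eq} exists for all $t\geq0$. There are $C^1$ functions $p_j,\theta_j,x_j$, with $p_0\equiv p_0^0$, such that $V(t)=\sum_jR(p_j(t),\theta_j(t),x_j(t))$ satisfies
\begin{equation}\label{orb}
\dist(u(t),V(t))+\sum_j|p_j(t)-p_j^0|\leq C(\delta+e^{-\gamma L}),\qquad\forall t\geq0.
\end{equation}
Moreover, as $t\to+\infty$, both $p_j(t)$ and $(\dot\theta_j(t),\dot x_j(t))$ converge to some $p_j^+$, and
\begin{equation}\label{asy}
e^{-i\theta_j(t)}u(t,\cdot+x_j(t))\longrightarrow R(p_j^+,0,0)\quad\text{uniformly on compact sets}.
\end{equation}
\end{theorem}

For $K=0$ we take $L=\infty$, and no hypothesis remains: \emph{every half-kink of \eqref{eq} is orbitally and asymptotically stable in its energy space}. Nothing is assumed about embedded eigenvalues, because we prove that they never occur. Admissibility can be checked as follows.

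\begin{proposition}\label{crit}
\begin{itemize}
\item[(i)] A soliton such that $|b|\norm{\Phi}_{L^\infty}^4\leq2\nu$ is admissible.
\item[(ii)] If $-\frac3{40}\alpha^2\leq b<0$, every soliton is admissible.
\end{itemize}
\end{proposition}

\begin{remark}
(1) The transform \eqref{gauge} maps waves to waves. It changes $\dist$ by a bounded factor, up to phase shifts of the waves and errors exponentially small in $L$. Hence \eqref{orb} and \eqref{asy} carry over to the equation $iu_t+u_{xx}+iu^2\overline{u_x}+b|u|^4u=0$, $b<\frac5{16}$, of \cite[Theorem 1.6]{Ph}. It becomes \eqref{eq} with coefficients $(-1,0,b-\frac12)$.

(2) In the examples of \cite[Remarks 1.2 and 1.7]{Ph}, $\nu$ is fixed and $a_c\to+\infty$ for each soliton. Then $\norm\Phi_{L^\infty}\to0$, so the inequality in (i) holds.

(3) We do not treat solitons with internal modes, algebraic solitons ($\nu=0$), infinite trains, or $b\geq0$.
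\end{remark}

\subsection{Multi-solitons}

The same proof applies to derivative equations when there is no kink.

\begin{theorem}\label{main2}
Let $\alpha\neq0$, $K\geq1$, and let $p_1^0,\dots,p_K^0$ be parameters of admissible solitons with $c_1^0<\dots<c_K^0$. Then Theorem \ref{main} holds with the index $j=0$ removed, $X=H^1(\R)$ and $\dist(u,V)=\norm{u-V}_{H^1}$. In particular, for
\[
iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0,\qquad-\tfrac3{40}\leq b<0,
\]
it holds for all parameters such that $(c_j^0)^2<4\omega_j^0$ and $c_1^0<\dots<c_K^0$.
\end{theorem}

Let us describe the proof and the origin of its ingredients. We first show that the perturbation is square integrable in time near each wave. Where the wave tends to zero, we use the large scale virial estimate of Kowalczyk, Martel and Mu\~noz \cite{KMM}, as in \cite{M22}. On the plane wave side we use a localized momentum in hydrodynamic variables, in the spirit of the work on dark solitons \cite{BGS,GS}. A Fourier transform in time and a compactness argument then reduce the problem to the absence of time periodic solutions of the linearized equation. (Virial estimates are combined with Kato smoothing in \cite{CM}.)

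Two further points appear to be new. The first is an identity, \eqref{key} below, in which the derivative term of the equation drops out. It excludes all nonzero eigenvalues and resonances of the half-kink, whose linearization has no spectral gap, and all embedded eigenvalues of solitons. The idea of adapting a virial weight to the translation mode comes from \cite{M06}. For solitons with $\alpha=0$, embedded eigenvalues were excluded in \cite{CGP}.

The second point is that the mass of an admissible soliton is almost conserved (Lemma \ref{mass}). This allows us to use a Lyapunov functional of the type of \cite{MMT,LW} whose frequencies are not those of the solitons, and so to drop their conditions on the speeds.

Theorem \ref{main} is proved in Section \ref{s2}. Proposition \ref{crit} and Theorem \ref{main2} are proved in Section \ref{s3}. The lemmas used in both sections are collected in Section \ref{s4}.

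\begin{notation}
We write $\scal{f,h}=\Re\int f\bar h$ and $q[u]=\Im(\bar uu_x)$. A prime is a space derivative, except on $W$ and on maps of $u$. The mass, momentum and energy are
\[
M=\int|u|^2,\qquad P=\int q[u],\qquad E=\int|u_x|^2+\frac\alpha2|u|^2q[u]-\frac a2|u|^4-\frac b3|u|^6.
\]
The constant $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\alpha,a,b$ and the $p_j^0$. Any further dependence is shown by a subscript.
\end{notation}

\section{Proof of Theorem \ref{main}}\label{s2}

The proof has five steps. It involves a length $A$, a time $\tau\geq A$ and a size $\delta_1$. We choose $A$ large, then $\tau$ large, then $\delta_1$ small. Finally we choose $\gamma$, $L_*\geq A\tau$ and $\delta_*$, in such a way that
\[
\delta_0:=\delta+e^{-\gamma L}\ll\delta_1.
\]
Identities are derived for smooth solutions. Their integrated forms extend to all solutions by Lemma \ref{cauchy}.

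\step{Step 1. Preliminary analysis}

Let $\nu_*=\min_j\nu_j^0$, fix $0<\kappa<\frac16\sqrt{\nu_*}$, and set
\[
|f|_0=\norm{e^{-2\kappa|y|}f}_{L^2},\qquad|f|_1=\norm{e^{-\kappa|y|}(|f|+|f'|)}_{L^2}.
\]
The soliton profiles and their derivatives in $y$ and $p$, multiplied by any polynomial, are $O(e^{-5\kappa|y|})$. The same is true of the half-kink on $y>0$, and of $\Phi^2-\rho_*$ on $y<0$.

Choose $Z_{j,1},Z_{j,2}\in C_c^\infty(0,1)$ whose scalar products with $i\phi_{p_j^0}$ and $\phi_{p_j^0}'$ form an invertible matrix. For each $j$ we write
\[
u(t,x)=e^{i\theta_j(t)+\frac i2c_j(t)y}\big(\phi_{p_j(t)}(y)+f_j(t,y)\big),\qquad y=x-x_j(t).
\]
Thus $f_j$ contains all the other waves. We keep $p_0=p_0^0$ and require
\begin{equation}\label{orth}
\scal{f_j,Z_{j,1}}=\scal{f_j,Z_{j,2}}=0\quad(j\geq0),\qquad\scal{f_j,\phi_{p_j}}=\scal{f_j,i\phi_{p_j}'}=0\quad(j\geq1).
\end{equation}
At $f_j=0$ the Jacobian of these conditions is block triangular, and it is invertible by Lemma \ref{sol}. The implicit function theorem therefore gives $C^1$ parameters. Put
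\[
R_j=R(p_j,\theta_j,x_j),\qquad\eps=u-V,\qquad d(t)=\dist(u(t),V(t)),
\]
and, for $j\geq1$, $M_j=M(R_j)$ and $P_j=P(R_j)$. We have $d(0)+|p_j(0)-p_j^0|+|x_j(0)-x_j^0|\lesssim\delta_0$. Let $[0,T]$ be an interval on which
\begin{equation}\label{boot}
d(t)+\sum_j|p_j(t)-p_j^0|\leq\delta_1,\qquad x_j(t)-x_{j-1}(t)\geq L/2.
\end{equation}
On it, $\norm u_{L^\infty}+\norm{u_x-ik_*u}_{L^2}\lesssim1$ and $\norm{e^{-\kappa|y|}f_j}_{L^\infty}\lesssim|f_j|_1\lesssim\delta_1$.

We drop the index $j$ for a moment. The function $U=\phi_p+f$ solves
\begin{equation}\label{eqU}
iU_t=G_p(U)+m_1U+im_2U'+\tfrac12\dot c\,yU,\qquad m_2=\dot x-c,\quad m_1=\dot\theta-\omega-\tfrac12cm_2.
\end{equation}
Differentiate \eqref{orth} in time. The first two conditions give $|m|\lesssim|f|_0+|\dot p|$. In the last two, the terms linear in $(f,m)$ vanish, because $\cL_p(i\phi_p)=\cL_p\phi_p'=0$ and $i\phi_p,\phi_p'$ are orthogonal to $\phi_p,i\phi_p'$. Hence
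\begin{equation}\label{mod}
|m|\lesssim|f|_0,\qquad|\dot p|\lesssim|f|_0|f|_1.
\end{equation}
With $\cL$ and $\phi$ taken at the fixed parameter $p_j^0$, this gives
\begin{equation}\label{lin}
if_t=\cL f+m_1\phi+im_2\phi'+\cE,\qquad|\cE|_0\lesssim\delta_1|f|_1.
\end{equation}

By \eqref{mod}, $\dot x_j=c_j^0+O(\delta_1)$, so that
\begin{equation}\label{gap}
x_j(t)-x_{j-1}(t)\geq\ell(t):=L-1+t/C.
\end{equation}
We denote by $\eta$ any quantity bounded by $C_Ae^{-(L+t)/C_A}$. For $\gamma$ small and $L_*$ large, such a quantity and its integral in time are at most $\delta_0^2$. Note that $|f_j|_1\lesssim d+\eta$. Finally, we set
\[
D=\delta_0^2+\sup_{[0,T]}\Big(d(t)^2+\sum_j|p_j(t)-p_j(0)|\Big),\qquad Y=\sum_j\int_0^T|f_j|_1^2\,dt,\qquad D_A=\frac DA+\delta_0^2.
\]
Our goal is to prove $D\lesssim D_A$.

\step{Step 2. Local decay and almost conserved quantities}

Let $\zeta_+(y)=\chi(y)e^{-y/A}$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $y\leq-1$ and $\chi=1$ on $y\geq0$. Put
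\[
\zeta_-(y)=\zeta_+(-y),\qquad\Lambda=\int\zeta_+^2=\frac A2+O(1),\qquad\psi_\pm(y)=\frac1\Lambda\int_{-\infty}^y\zeta_\pm^2.
\]
With $q_j[w]=q[w]-\frac12c_j^0|w|^2$, we define
\begin{align*}
Q_j^+&=\int\psi_+(x-x_j)\,q_j[u-R_j]&&(j\geq0),\\
Q_j^-&=\int\psi_-(x-x_j)\,q_j[u-R_j]+P_j-\tfrac12c_j^0M_j&&(j\geq1).
\end{align*}
Insert $u-R_j=\eps+\sum_{i\neq j}R_i$. By \eqref{orth} and \eqref{gap}, the cross terms are of type $\eta$. Therefore
\begin{equation}\label{Qexp}
Q_j^-=\sum_{i\geq j}\big(P_i-\tfrac12c_j^0M_i\big)+\int_{x>x_0}\psi_-(x-x_j)\,q_j[\eps]+\eta.
\end{equation}
There are similar expansions for $Q_j^+$ and for $N_j^\pm=\int\psi_\pm|f_j|^2$, and they give
\begin{equation}\label{Qbd}
|Q_j^\pm(t)-Q_j^\pm(0)|+|N_j^\pm(t)-N_j^\pm(0)|\lesssim D.
\end{equation}

We now quote three estimates from Section \ref{s4}. Lemma \ref{decay} gives the local decay
\begin{equation}\label{Y}
Y\lesssim D.
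\end{equation}
From this and Lemma \ref{vir} we obtain the almost monotonicity
\begin{equation}\label{mono}
Q_j^-(t)-Q_j^-(0)\geq-CD_A,\qquad j\geq1,\quad t\in[0,T].
\end{equation}
Lastly, let $\Av_th=\int_{t-\tau}^t2\tau^{-2}(t-s)h(s)\,ds$. Lemma \ref{mass} gives
\begin{equation}\label{M}
\Big|\Av_tM_j-\int_0^\tau2\tau^{-2}s\,M_j(s)\,ds\Big|\lesssim D_A,\qquad j\geq1,\quad2\tau\leq t\leq T.
\end{equation}

\step{Step 3. Short time intervals}

Let $S_j=E+\omega_j^0M-c_j^0P$. The functional $S_0$ can be written
\[
S_0(u)=\int\Big|u_x-i\Big(\frac{c_0}2-\frac\alpha4|u|^2\Big)u\Big|^2+W(|u|^2),
\]
with $W$ taken at $p_0$. In this form it is finite and conserved on $X$. For a function $\hat p=(\hat\omega,\hat c)$ of $x$, set
\begin{equation}\label{defF}
\cF_{\hat p}=S_0(u)-\sum_{j=0}^KS_0(R_j)+\int_{x>x_0}(\hat\omega-\omega_0)|\eps|^2-(\hat c-c_0)q[\eps].
\end{equation}
Lemma \ref{action} compares $\cF_{\hat p}$ with $d^2$. For $j\geq1$ the gradient of $p\mapsto S_j(R(p,0,0))$ vanishes at $p_j^0$, hence
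\begin{equation}\label{Sj}
|S_j(R_j(t))-S_j(R_j(0))|\lesssim\delta_1D\leq D_A.
\end{equation}

We claim that
\begin{equation}\label{short}
d(t)^2+\sum_j|p_j(t)-p_j(s)|\lesssim d(s)^2+D_A\qquad\text{if }0\leq s\leq t\leq\min(T,s+2\tau).
\end{equation}
For $j\geq1$, let $\chi_j(x)$ increase smoothly from $0$ to $1$ on the interval of length $L/8$ centred at $\frac12(x_{j-1}(s)+x_j(s))$. During $[s,t]$ the waves stay at distance at least $\ell(s)/4$ from this interval. By the local conservation laws (see \eqref{laws}), $\int\chi_j|u|^2$ and $\int\chi_jq[u]$ vary by $O(\tau D/L)=O(D_A)$. As for \eqref{Qexp},
\begin{equation}\label{MP}
\int\chi_j|u|^2=\sum_{i\geq j}M_i+\int\chi_j|\eps|^2+\eta,\qquad\int\chi_jq[u]=\sum_{i\geq j}P_i+\int\chi_jq[\eps]+\eta.
\end{equation}
Take $\hat p=p_0^0+\sum_{j\geq1}(p_j^0-p_{j-1}^0)\chi_j$. By concavity $\hat\omega-\hat c^2/4\geq\nu_*$, and by \eqref{MP}
\[
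S_0(u)+\int(\hat\omega-\omega_0)|u|^2-(\hat c-c_0)q[u]=\sum_{j=0}^KS_j(R_j)+\cF_{\hat p}+\eta.
\]
Since $S_0(R_0)$ is constant, \eqref{Sj} shows that $\cF_{\hat p}$ varies by $O(D_A)$. Lemma \ref{action} then gives the bound for $d(t)^2$. By \eqref{MP}, $M_j$ and $P_j$ vary by $O(d(s)^2+D_A)$. The map $p\mapsto(M,P)$ is a local diffeomorphism by Lemma \ref{sol}, so \eqref{short} follows.

\step{Step 4. Orbital stability}

By \eqref{short} with $s=0$, we have $d(t)^2+|p_j(t)-p_j(0)|\lesssim D_A$ for $t\leq2\tau$. Let now $t\in[2\tau,T]$. Then \eqref{M} becomes
\begin{equation}\label{M2}
|\Av_tM_j-M_j(0)|\lesssim D_A.
\end{equation}
Put $e_j=c_j^0-c_{j-1}^0>0$, and this time take
\[
\hat c=c_0+\sum_{j\geq1}e_j\psi_-(x-x_j),\qquad\hat\omega=\omega_0+\frac12\sum_{j\geq1}e_jc_j^0\psi_-(x-x_j).
\]
The $j$-th partial sum in $\hat c$ is at most $c_j^0$. Hence $\frac14(\hat c^2-c_0^2)=\frac12\int_{c_0}^{\hat c}z\,dz\leq\hat\omega-\omega_0$, which gives $\hat\omega-\hat c^2/4\geq\nu_*$. By \eqref{Qexp} there are constants $k_j$, depending only on the $p_i^0$, such that
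\[
S_0(u)-\sum_{j\geq1}e_jQ_j^-=\sum_{j=0}^KS_j(R_j)+\sum_{j\geq1}k_jM_j+\cF_{\hat p}+\eta.
\]
By \eqref{mono}, the left side exceeds its initial value by at most $CD_A$. Using \eqref{Sj} and Lemma \ref{action}, we get for all $s\in[0,T]$
\[
C^{-1}d(s)^2+\sum_{j\geq1}k_j\big(M_j(s)-M_j(0)\big)\leq C\sum_j|f_j(s)|_0^2+CD_A.
\]
Apply $\Av_t$. Since $\Av_t|f_j|_0^2\lesssim D/\tau$ by \eqref{Y}, the bound \eqref{M2} gives $\Av_td^2\lesssim D_A$. Averaging \eqref{short} in $s$ and using \eqref{M2} again, we find
\begin{equation}\label{dM}
d(t)^2+\sum_{j\geq1}|M_j(t)-M_j(0)|\lesssim D_A.
\end{equation}

It remains to control $\Pi_j=\sum_{i\geq j}(P_i(t)-P_i(0))$. By \eqref{Qexp}, \eqref{mono} and \eqref{dM}, $\Pi_j\geq-CD_A$. On the other hand, Lemma \ref{action} with $\hat p=p_0$ and the conservation of $S_0$ show that $\sum_{j\geq1}S_0(R_j)$ varies by $O(D_A)$. Since
\[
S_0(R_j)=S_j(R_j)+(\omega_0-\omega_j^0)M_j+(c_j^0-c_0)P_j,
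\]
this means that $\sum_je_j\Pi_j=O(D_A)$. Hence $|\Pi_j|\lesssim D_A$ for each $j$, and $|p_j(t)-p_j(0)|\lesssim D_A$.

We have proved $D\leq C(D/A+\delta_0^2)$ with $C$ independent of $A$. We fix $A\geq2C$ and obtain $D\lesssim\delta_0^2$. Together with \eqref{gap}, this strictly improves \eqref{boot}. By continuity and Lemma \ref{cauchy}, the solution is global and \eqref{orb} holds.

\step{Step 5. Asymptotic stability}

By \eqref{Y}, $\int_0^\infty|f_j|_1^2\,dt\lesssim\delta_0^2$. Thus $\dot p_j$ is integrable by \eqref{mod}, and $p_j(t)$ has a limit $p_j^+$. From \eqref{lin} we get $\big|\frac d{dt}|f_j|_0^2\big|\lesssim|f_j|_1^2$, so $|f_j(t)|_0\to0$. As $|f_j|_1$ is bounded, $f_j(t)\to0$ uniformly on compact sets, which gives \eqref{asy}. Finally $m\to0$ by \eqref{mod}, so $(\dot\theta_j,\dot x_j)\to p_j^+$. Theorem \ref{main} is proved.

\section{Proof of Proposition \ref{crit} and Theorem \ref{main2}}\label{s3}

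We use the notation of Section \ref{prof}. Step 1 extends to $\alpha\neq0$ the conjugation identity of \cite{CGNT,M22}.

\step{Step 1. A transformed problem}

Let $f$ be a bounded solution of $if_t=\cL f$ of the form \eqref{mode}, with $0<\lambda\leq\nu$. Put
\[
z_1=\sigma''+\big(a_c\rho+\tfrac83g\rho^2\big)\sigma-\tfrac\alpha2\rho v,\qquad z_2=v'.
\]
By \eqref{r}, $(\rho z_1)'=-\rho\mu'-\frac\alpha2(\rho^2v)'$. Then \eqref{hyd} and \eqref{r} give
\begin{equation}\label{z}
v_t=\frac{(\rho z_1)'}\rho-\frac\alpha2\rho z_2,\qquad\partial_tz_1=-\frac{(\rho z_2')'}\rho+\Big(a_c\rho+\frac{\alpha^2}4\rho^2\Big)z_2-\frac\alpha2(\rho z_1)'.
\end{equation}
Differentiate the first equation in $y$. Using $r^2-r'=\nu+\frac13g\rho^2$ and $r^2+r'=\nu-a_c\rho-g\rho^2$, we find that $\Psi=\Phi(z_1+iz_2)$ solves
\[
i\Psi_t=-\partial_+^2\Psi+\nu\Psi+w(\Psi-2\overline\Psi),\qquad\partial_\pm=\partial_y\pm\frac{i\alpha}4\rho,\qquad w=\frac{|b|}3\rho^2.
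\]
If $\Psi=0$, then $v_t=0$ by \eqref{z}. Since $\lambda\neq0$, we get successively $v=0$, $\sigma=0$ and $\vartheta=0$ from \eqref{hyd}. So it is enough to show that $\Psi=0$.

Write $\Psi=\Psi_+e^{-i\lambda t}+\overline{\Psi_-}e^{i\lambda t}$. The functions $\Psi_\pm$ are bounded, so they behave at infinity as described after \eqref{hyd}. We may therefore multiply their equations by $\overline{\Psi_\pm}$ and integrate:
\[
\sum_\pm\int|\partial_\pm\Psi_\pm|^2+(\nu\mp\lambda+w)|\Psi_\pm|^2=4\Re\int w\overline{\Psi_+}\Psi_-.
\]
Let $\Gamma$ be a smooth complex function which decays exponentially with its derivative. Expanding $|\partial_+\Psi_+-\Gamma\Psi_-|^2+|\partial_-\Psi_--\overline\Gamma\Psi_+|^2\geq0$ and integrating by parts, we obtain
\[
\sum_\pm\int(\nu\mp\lambda+w_1)|\Psi_\pm|^2\leq2\Re\int w_2\overline{\Psi_+}\Psi_-,\qquad w_1=w-|\Gamma|^2,\quad w_2=2w+\Gamma'+\frac{i\alpha}2\rho\Gamma.
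\]
As $\lambda\leq\nu$, this forces $\Psi=0$ whenever
\begin{equation}\label{pt}
w_1>0\quad\text{and}\quad|w_2|^2-w_1^2<2\nu w_1\qquad\text{for }y\neq0.
\end{equation}

\step{Step 2. Choice of $\Gamma$}

For $\Gamma=0$, condition \eqref{pt} reads $|b|\rho^2<2\nu$ for $y\neq0$. This proves (i).

Assume $-\frac3{40}\alpha^2\leq b<0$. Since $2\nu=a_c\rho(0)+\frac23g\rho(0)^2$, the condition in (i) is equivalent to $a_c+(\frac18\alpha^2+\frac53b)\rho(0)\geq0$. It holds if $a_c\geq0$, so let $a_c<0$.

We have $g>0$ and $b_1:=|b|/g\leq\frac23$. Let $s(y)=\sqrt{g/3}\int_0^y\rho$. By \eqref{r}, $(d\rho/ds)^2=\frac{12}g(\nu-\frac12a_c\rho-\frac13g\rho^2)$. Solving this equation gives
\[
s'=\sqrt\nu\,\frac{\cos^2s-\cos^2s_0}{\sin s_0\cos s_0},\qquad|s|<s_0<\frac\pi2,
\]
where $\cos2s_0$ has the sign of $a_c$. Thus $\sin^2s_0>\frac12$. Let $k=-\frac\alpha4\sqrt{3/g}$, so that $k^2=1+b_1$, $\frac\alpha2\rho=-2ks'$ and $w=b_1s'^2$. We choose
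\[
\Gamma=-\frac{ib_1s'\cos s}z,\qquad z=k\cos s-i\sin s,\qquad|z|^2=1+b_1\cos^2s.
\]
Put $n=\cos^2s_0/(\cos^2s-\cos^2s_0)$. From $\frac d{ds}\frac{\cos s}z=\frac i{z^2}$ and $s''=-2(1+n)s'^2\tan s$, we find
\[
w_1=\frac{b_1s'^2}{|z|^2},\qquad w_2=\frac{b_1s'^2}{z^2}(1+2inz\sin s).
\]
Consequently
\[
\frac{|w_2|^2-w_1^2}{w_1}=4w_1(n+n^2|z|^2)\sin^2s\leq4b_1s'^2n(1+n)\sin^2s=b_1\nu\frac{\sin^22s}{\sin^2s_0}<2\nu.
\]
This is \eqref{pt}, and Proposition \ref{crit} is proved.

\step{Step 3. Stability of multi-solitons}

Let $\nu_*=\min_{j\geq1}\nu_j^0$, and pick any $p_0=(\omega_0,c_0)$ with $c_0<c_1^0$ and $\omega_0-c_0^2/4\geq\nu_*$. Then $S_0$ is conserved on $H^1$. We repeat Section \ref{s2} with $R_0=0$, $x_0=-\infty$ and $\chi_1=1$, omitting $f_0$ and $Q_0^+$. In Lemma \ref{action} one expands $S_0(V+\eps)$ directly, and the terms coming from the kink are absent. The other lemmas treat one wave at a time and are unchanged. With Proposition \ref{crit}(ii), this proves Theorem \ref{main2}.

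\section{Some technical lemmas}\label{s4}

\subsection{The Cauchy problem}

The following lemma adapts the gauge argument of Hayashi and Ozawa \cite{HO}. Let $\Omega=\omega_0-c_0k_*$.

\begin{lemma}\label{cauchy}
For $u_0\in X$, equation \eqref{eq} has a unique maximal solution such that $u-e^{i\Omega t}u_0\in C([0,T_*),H^1)$ and $h:=u_x-ik_*u\in L^4_{\rm loc}([0,T_*),L^\infty)$. It conserves $S_0$. If $\norm u_{L^\infty}+\norm h_{L^2}$ stays bounded, then $T_*=\infty$. On compact time intervals there are smooth solutions $u_n$ with $u_n-u\to0$ in $C_tH^1$. The same holds for $u_0\in H^1$, with $k_*=\Omega=0$.
\end{lemma}

\begin{proof}
Define $U_0$ by letting $e^{-ik_*x}U_0$ be a mollification of $e^{-ik_*x}u_0$. Then $u_0-U_0\in H^1$. Since $\sqrt{\rho_*}e^{i(k_*x+\Omega t)}$ solves \eqref{eq}, the function $e^{i\Omega t}U_0$ solves it up to an error in $H^\infty$.

In the equation for $w=u-e^{i\Omega t}U_0$, the only first order term is the real transport term $\alpha|u|^2w_x$. For $w(0)\in H^\infty$ the energy method therefore gives a smooth solution. It conserves $S_0$, and it persists as long as $u\in L^\infty_{t,x}$ and $u_x\in L^1_tL^\infty_x$. The function $\tilde h=h\exp(-\frac{i\alpha}2\int_x^\infty|u|^2)$ satisfies
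\[
|i\tilde h_t+\tilde h_{xx}|\leq C(|h|+|h|^2),
\]
and $\frac d{dt}\norm w_{L^2}\leq C(1+\norm w_{L^2})$, with constants depending on $U_0$ and $\norm u_{L^\infty}$. On $[0,t]$, the Strichartz estimates give
\[
\norm h_{L^\infty L^2\cap L^4L^\infty}\leq C\norm{h(0)}_{L^2}+C\big(t+t^{3/4}\norm h_{L^4L^\infty}\big)\norm h_{L^\infty L^2}.
\]
So $w$ is bounded in $L^\infty H^1\cap L^4W^{1,\infty}$ for a time depending only on $U_0$ and $\norm{w(0)}_{H^1}$. Two solutions satisfy
\[
\frac d{dt}\norm{u-\tilde u}_{L^2}^2\leq C(1+\norm{u_x}_{L^\infty}+\norm{\tilde u_x}_{L^\infty})\norm{u-\tilde u}_{L^2}^2.
\]
This gives uniqueness, existence as a limit in $C_tL^2$ of smooth solutions, and the continuation criterion. By lower semicontinuity $S_0(u(t))\leq S_0(u_0)$, and solving backwards gives equality. Conservation of $S_0$ then turns weak continuity and weak convergence in $H^1$ into strong ones.
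\end{proof}

\subsection{Properties of solitons and kinks}\label{prof}

Fix a wave, and let $\rho=\Phi^2$ and $r=\Phi'/\Phi$. Then $\rho'=2r\rho$ and
\begin{equation}\label{r}
r^2=\nu-\tfrac12a_c\rho-\tfrac13g\rho^2,\qquad r'=-\tfrac12a_c\rho-\tfrac23g\rho^2,\qquad r''=-\big(a_c\rho+\tfrac83g\rho^2\big)r.
\end{equation}
For a soliton, with $\Delta=\frac14a_c^2+\frac43g\nu>0$,
\begin{equation}\label{expl}
2\nu/\rho=\tfrac12a_c+\sqrt\Delta\cosh(2\sqrt\nu y).
\end{equation}
Write $f=\phi(\sigma+i\vartheta)$ with $\sigma,\vartheta$ real, and put
\[
v=\vartheta'+\tfrac\alpha2\rho\sigma,\qquad\mu=-\sigma''-2r\sigma'+2\rho W''(\rho)\sigma=\Phi^{-1}\cL_+(\Phi\sigma),
\]
where $\cL_+=-\partial_y^2+W'(\rho)+2\rho W''(\rho)$. Since $\cL_+\Phi'=0$, wherever $r\neq0$ we have
\begin{equation}\label{mu}
\mu=-\frac{(\rho r^2\Theta')'}{\rho r},\qquad\Theta=\frac\sigma r.
\end{equation}
Using $\phi'=(r-\frac{i\alpha}4\rho)\phi$, we compute
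\begin{equation}\label{L}
\cL f=\phi\Big(\mu+\frac\alpha2\rho v-i\frac{(\rho v)'}\rho\Big).
\end{equation}
Hence $if_t=\cL f$ gives
\begin{equation}\label{hyd}
\rho\sigma_t=-(\rho v)',\qquad\vartheta_t=-\mu-\tfrac\alpha2\rho v,\qquad v_t=-\mu'-\alpha(\rho v)'.
\end{equation}

We use the following classical fact \cite[Chapter X]{Har}. Suppose that the coefficients of a linear differential system converge exponentially at infinity. Then any basis of solutions $e^{zy}\mathsf P(y)$ of the limit system, with $\mathsf P$ polynomial, corresponds to a basis of solutions $e^{zy}(\mathsf P(y)+O(e^{-\epsilon|y|}))$ for some $\epsilon>0$.

For a solution \eqref{mode} with $\lambda>0$, at an end where $\Phi\to0$, the limit system is $F_\pm''=(\nu\mp\lambda)F_\pm$. If $F_\pm'\in L^2$ there, we deduce the following, together with the corresponding statements for derivatives.
\begin{itemize}
\item If $\lambda>\nu$, then $F_\pm=O(e^{-\sqrt{\nu+\lambda}|y|})$.
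\item If $\lambda<\nu$, then $F_\pm\to0$ exponentially.
\item If $\lambda=\nu$, then $F_-\to0$ and $F_+$ tends to a constant, both exponentially.
\end{itemize}
The last two statements also hold if we assume instead that $F_\pm$ are bounded.

\begin{lemma}\label{sol}
For a soliton, the map $p\mapsto(M,P)$ is a local diffeomorphism. On the space $\Xi=\spn\{\partial_\omega\phi,\ \partial_c\phi+\frac i2y\phi\}$ the form $\scal{\cL\cdot,\cdot}$ is nondegenerate, and $\cL\Xi=\spn\{\phi,i\phi'\}$. The kernel of $\cL$ in $H^1$ is $\spn\{i\phi,\phi'\}$. If $f\in H^1$ satisfies \eqref{orth}, then $\scal{\cL f,f}\gtrsim\norm f_{H^1}^2$.
\end{lemma}

\begin{proof}
Consider $M=\int\rho$ and $I=\int\rho^2$ as functions of $(\nu,a_c)$. We have $P=\frac c2M-\frac\alpha4I$. Integration of \eqref{expl} gives $\partial_\nu M=a_c/(2\sqrt\nu\Delta)$ and $\partial_{a_c}M=-\sqrt\nu/\Delta$. Scaling gives $2\nu\partial_\nu I+a_c\partial_{a_c}I=I$. Integrating $r'$ gives $\frac12a_cM+\frac23gI=2\sqrt\nu$. Therefore
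\[
\det\frac{\partial(M,-P)}{\partial(\omega,c)}=-\frac12M\partial_\nu M-\frac{\alpha^2}8\big(\partial_\nu M\,\partial_{a_c}I-\partial_{a_c}M\,\partial_\nu I\big)=-\frac1\Delta\Big(1-\frac{bI}{3\sqrt\nu}\Big)<0.
\]
Differentiating the profile equation, we see that $\cL$ maps the two generators of $\Xi$ to $-\phi$ and $\frac c2\phi-i\phi'$. So the matrix of the form on $\Xi$ is $-\frac12$ times the above Jacobian matrix. It is nondegenerate and has a negative direction $\xi$.

If $\cL f=0$, then $\rho v$ is constant by \eqref{L}. Hence $v=0$ and $\cL_+(\Phi\sigma)=0$, which gives the kernel. Also $\scal{\cL f,f}=\scal{\cL_+(\Phi\sigma),\Phi\sigma}+\int\rho v^2$. Since $\Phi'$ has one zero, $\cL_+$ has one negative eigenvalue, so $\cL$ has exactly one. It follows as in \cite{GSS} that $\cL\geq0$ on $(\cL\xi)^\perp$, with equality only on the kernel. The essential spectrum is $[\nu,\infty)$, so the form is coercive under \eqref{orth}.
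\end{proof}

\subsection{Periodic solutions of the linearized equation}

For $R\leq\infty$, set $\cN_R(f)=\int_{-R}^R|f'|^2$ in the case of a soliton. In the case of a half-kink, set
\[
\cN_R(f)=\int_0^R|f'|^2+\int_{-R}^0|(f/\phi)'|^2+(\Re(f/\phi))^2.
\]

\begin{lemma}\label{liou}
Consider a half-kink or an admissible soliton, and let $\lambda\geq0$. Let $f$ and the real functions $m_1,m_2$ be combinations of $\cos\lambda t$ and $\sin\lambda t$ such that
\[
if_t=\cL f+m_1\phi+im_2\phi'.
\]
If $f(t)$ satisfies \eqref{orth} and $\cN_\infty(f(t))<\infty$ for all $t$, then $f=0$.
\end{lemma}

\begin{proof}
By scaling, which only changes $\alpha,a,b$, we may assume $\nu=1$, and $\rho_*=1$ for a half-kink.

\step{Step 1. The case $\lambda=0$}

For a soliton, $f$ grows at most polynomially, so by its equation it decays exponentially. By Lemma \ref{sol}, $f\in\Xi+\ker\cL$, and then \eqref{orth} gives $f=0$.

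For a half-kink, \eqref{L} gives $(\rho v)'=\frac12m_2\rho'$. Since $\rho v\in L^2(\R)$, we get $m_2=0$ and $v=0$. Then $\mu=-m_1$, and $\sigma\in L^2(-\infty,0)$ forces $m_1=0$. By \eqref{mu}, $\rho r^2\Theta'$ is constant. This constant is zero, since otherwise $\sigma$ would grow exponentially at $-\infty$. Hence $f\in\spn\{i\phi,\phi'\}$, and $f=0$ by \eqref{orth}.

\step{Step 2. An identity for $\lambda>0$}

Adding to $f$ a periodic combination of $i\phi$ and $\phi'$, we remove $m_1$ and $m_2$ and keep $\cN_\infty$ finite. By \eqref{orth} it suffices to show that this new solution vanishes. By \eqref{hyd} it suffices to show that $v=0$.

From now on $\sigma,v,\mu,\Theta$ denote the complex coefficients of $e^{i\lambda t}$. They satisfy
\begin{equation}\label{ode}
(\rho v)'=-i\lambda\rho\sigma,\qquad\mu'=-i\lambda v+i\alpha\lambda\rho\sigma.
\end{equation}
The term containing $\alpha$ disappears from
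\begin{equation}\label{noalpha}
\Re(\bar\sigma\mu')=-\frac{(|\rho v|^2)'}{2\rho^2}.
\end{equation}
Let $h$ be a real function such that $hr=h_0+h_1\rho$ for some constants $h_0,h_1$. Define
\[
B=h\Re(\bar\sigma\mu)+2h_1\rho\Re(\bar\sigma\,r\Theta')+\frac h2\big(|r\Theta'|^2+|v|^2\big).
\]
We claim that, wherever $r\neq0$,
\begin{equation}\label{key}
B'=\Big(\frac32h'-2rh\Big)|r\Theta'|^2+\Big(\frac12h'-2rh\Big)|v|^2.
\end{equation}
Indeed, put $s=\rho r^2\Theta'$. Since $h\bar\sigma=(h_0+h_1\rho)\overline\Theta$, formulas \eqref{mu} and \eqref{noalpha} give
\[
\big(h\Re(\bar\sigma\mu)\big)'=-2h_1\Re(\overline\Theta s')-\frac h{2\rho^2r^2}(|s|^2)'-\frac h{2\rho^2}(|\rho v|^2)'.
\]
Hence
\[
B'=2h_1\rho|r\Theta'|^2+\Big(\frac h{2\rho^2r^2}\Big)'|s|^2+\Big(\frac h{2\rho^2}\Big)'|\rho v|^2,
\]
and \eqref{key} follows from $2h_1\rho=h'+hr'/r$. Note that $r\Theta'=\sigma'-(r'/r)\sigma$, and that $r'/r$ is bounded near $\pm\infty$.

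\step{Step 3. Half-kinks}

Here $\rho=(1+e^{2y})^{-1}$ and $r=\rho-1$. At $-\infty$, the limit of the system for $(\sigma,\sigma',\mu,v)$ has the solutions $e^{i\xi y}$ with
\[
\xi^4+4\xi^2-\alpha\lambda\xi-\lambda^2=0.
\]
This polynomial is convex on $\R$ and negative at $0$. So it has two simple real roots $\xi_1<0<\xi_2$ and two nonreal roots $\xi_3\pm i\xi_4$. Comparing coefficients gives $\xi_4^2=4+3\xi_3^2-\xi_1\xi_2>4$. As $\sigma\in L^2(-\infty,0)$, we conclude that $(\sigma,\sigma',\mu,v)=O(e^{2y})$ at $-\infty$.

If $\lambda>1$, these functions also decay at $+\infty$, because $\sqrt{1+\lambda}>1$. Take $h=1$. Then $B(\pm\infty)=0$ and $B'\geq2(1-\rho)|v|^2$, so $v=0$.

If $\lambda\leq1$, take $h=-e^{-2y}$, for which $hr=\rho$. Write $v=-i\lambda e^yk(y)$. By \eqref{ode}, $\rho\sigma=(k/(2\cosh y))'$. Since $\rho r=-1/(4\cosh^2y)$, we obtain
\[
\Theta=-2(k'\cosh y-k\sinh y),\qquad r\Theta'=e^y(k''-k).
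\]
Thus \eqref{key} reads $B'=(1+2\rho)|k''-k|^2-\lambda^2(1-2\rho)|k|^2$, that is,
\begin{equation}\label{pos}
\big(B+(|k|^2)'\big)'=|k''|^2+2|k'|^2+(1-\lambda^2)|k|^2+2\rho\big(|k''-k|^2+\lambda^2|k|^2\big).
\end{equation}
The function $B+(|k|^2)'$ tends to zero at $-\infty$. At $+\infty$, $k$ has a limit $k_\infty$, which is zero if $\lambda<1$, and the derivatives of $k$ tend to zero. Then $e^{-y}\sigma$, $e^{-y}\mu$ and $e^{-y}r\Theta'$ all tend to $-k_\infty$. Hence
\[
B(+\infty)=\big(-1+2-\tfrac12-\tfrac12\big)|k_\infty|^2=0.
\]
Integrating \eqref{pos} over $\R$ gives $k=0$.

\step{Step 4. Solitons}

If $\lambda\leq1$, the solution is bounded, and it vanishes by admissibility. Let $\lambda>1$; admissibility is not used in this case. The functions $\sigma,\sigma',\mu,v$ decay at $\pm\infty$.

By \eqref{expl}, $r=-\frac12\sqrt\Delta\,\rho\sinh2y$, and $h=\tanh y$ satisfies $hr=\rho/\rho(0)-1\leq0$. Thus
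\begin{equation}\label{wt}
\big(\tfrac32h'-2rh\big)r^2\geq\tfrac32\Delta\rho^2\sinh^2y,
\end{equation}
and the ratio of the two sides tends to $1$ as $y\to0$.

Near $y=0$ we have $\Theta=\Theta_0/y$ and $B=-B_0/y$ up to smooth functions. By \eqref{key}, $B_0=\frac32\Delta\rho(0)^2|\Theta_0|^2$. Since $B(\pm\infty)=0$,
\[
\int_{|y|>\epsilon}B'=\frac{2B_0}\epsilon+O(\epsilon).
\]
Next, $\int\rho'\Theta=2\int\rho\sigma=0$ by \eqref{ode}. Hence $\int_{|y|>\epsilon}\rho\Theta'=-2\rho(0)\Theta_0/\epsilon+O(\epsilon)$. Using \eqref{wt}, the Cauchy--Schwarz inequality and $\int_{|y|>\epsilon}\sinh^{-2}y\leq2/\epsilon$, we get
\[
\int_{|y|>\epsilon}\big(\tfrac32h'-2rh\big)|r\Theta'|^2\geq\frac{3\Delta\epsilon}4\Big|\int_{|y|>\epsilon}\rho\Theta'\Big|^2=\frac{2B_0}\epsilon+O(\epsilon).
\]
We subtract and let $\epsilon\to0$. By \eqref{key}, $\int(\frac12h'-2rh)|v|^2\leq0$, so $v=0$.
\end{proof}

\subsection{Expansion of the action}

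In the rest of the paper we work in the setting of Section \ref{s2}, under \eqref{boot}. The function $U=\phi_{p_0}+f_0$ does not vanish on $y\leq1$. There we use the nonlinear versions of the previous variables:
\begin{equation}\label{nl}
U=\phi_{p_0}e^{\sigma+i\vartheta},\qquad n=|U|^2-\rho=\rho(e^{2\sigma}-1),\qquad z=\vartheta',\qquad v=z+\tfrac\alpha4n.
\end{equation}
We have $|\sigma|\lesssim\delta_1$. The part of $d$ on $y<0$ is comparable to $\norm\sigma_{H^1(y<0)}+\norm v_{L^2(y<0)}$.

\begin{lemma}\label{action}
Assume that $|\hat p|\leq C$, that $\hat\omega-\hat c^2/4\geq\nu_*$, and that $\hat p=p_0+\eta$ on $(x_0,x_0+L/8)$. Then
\[
C^{-1}d^2-C\sum_{j\geq1}|f_j|_0^2-\eta\leq\cF_{\hat p}\leq Cd^2+\eta.
\]
The sum can be omitted if $\hat p=p_j^0$ on $|x-x_j|\leq L/8$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We complete the square as Bogomolny \cite{Bo} does. Let
\[
\cB(u)=u_x-i\Big(\frac{c_0}2-\frac\alpha4|u|^2\Big)u+\sqrt{\nu_0}\Big(1-\frac{|u|^2}{\rho_*}\Big)u.
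\]
Then $\cB(R_0)=0$. We have $S_0(u)=S_0(R_0)+\norm{\cB(u)}_{L^2}^2$ on $X$, and $S_0=\norm\cB_{L^2}^2$ on $H^1$.

On $x<x_0$ we have $\cB(u)/u=\sigma'-\sqrt{\nu_0}\,n/\rho_*+iv$, and $n\sigma\gtrsim\sigma^2$. Multiplying the real part by $\sigma$ and integrating, we get $\norm\sigma_{L^2(y<0)}^2\lesssim\norm{\cB(u)}_{L^2(x<x_0)}^2+\sigma(0)^2$. It follows that
\begin{equation}\label{left}
\norm{\cB(u)}_{L^2(x<x_0)}^2\lesssim d^2\lesssim\norm{\cB(u)}_{L^2(x<x_0)}^2+\norm\eps_{H^1(x>x_0)}^2+\eta.
\end{equation}

On $x>x_0$ we expand $\int|\cB(V+\eps)|^2$ in $\eps$. The term of order zero is $\sum_{j\geq1}S_0(R_j)+\eta$. The linear term is of type $\eta$. Indeed $\cB(R_0)=0$, and for $j\geq1$ the gradient $S_0'(R_j)$ is a combination of $R_j$ and $i\partial_xR_j$, so \eqref{orth} applies. Thus
\[
\cF_{\hat p}=\norm{\cB(u)}_{L^2(x<x_0)}^2+\mathcal Q(\eps)+O(d^3)+\eta,
\]
where $\mathcal Q$ is a bounded quadratic form on $H^1(x>x_0)$. This gives the upper bound.

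Take a partition $\xi_0^2+\dots+\xi_K^2+\xi_\infty^2=1$ with derivatives $O(1/L)$, where $\xi_j=1$ on $|x-x_j|\leq L/16$ and $\xi_j=0$ on $|x-x_j|\geq L/8$. Then $\mathcal Q(\eps)=\sum\mathcal Q(\xi_j\eps)+O(d^2/L)$. We estimate each piece up to errors $o(1)d^2+\eta$, where $o(1)\to0$ as $L\to\infty$ and $\delta_1\to0$.

On $\xi_\infty\eps$, the form $\mathcal Q(w)$ is $\int|w_x|^2+\hat\omega|w|^2-\hat cq[w]$, which is coercive. On $\xi_j\eps$ with $j\geq1$, it is the same form plus $O(|f_j|_0|f_j|_1)$. If $\hat p=p_j^0$ there, it equals $\scal{\cL_{p_j^0}(\xi_jf_j),\xi_jf_j}$. This is coercive by Lemma \ref{sol}, because $\xi_jf_j$ satisfies \eqref{orth} up to $o(1)|f_j|_1$.

On $\xi_0\eps$, the form is $\norm{\cB'(R_0)(\xi_0\eps)}_{L^2(x>x_0)}^2$. In terms of $f_0$, the operator $\cB'(R_0)$ is $\partial_y+\sqrt{\nu_0}$ plus an exponentially decaying matrix. It is Fredholm from $H^1(0,\infty)$ to $L^2(0,\infty)$, with kernel $\spn\{i\phi,\phi'\}$. By the choice of $Z_{0,1}$ and $Z_{0,2}$, this piece is coercive too. With \eqref{left}, the lower bound follows.
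\end{proof}

\subsection{Virial estimates}

\begin{lemma}\label{vir}
For $(j,\pm)\neq(0,-)$ and $t\in[0,T]$,
\[
\int_0^t\norm{(\zeta_\pm f_j)'}_{L^2}^2\leq\Lambda\big(Q_j^\pm(t)-Q_j^\pm(0)\big)+C\int_0^t|f_j|_0|f_j|_1+C_A\delta_1(D+Y)+\delta_0^2.
\]
\end{lemma}

\begin{proof}
We drop the indices. The function $f$ solves \eqref{eqU} with the additional source
\[
H=G_p(\phi_p+f)-G_p(f)+m_1\phi_p+im_2\phi_p'+\tfrac12\dot c\,y\phi_p-i\dot p\cdot\partial_p\phi_p.
\]
For a soliton, and for the half-kink on $y\geq-1$, \eqref{mod} gives
\begin{equation}\label{H}
H=-i\alpha\big(|\phi_p+f|^2-|f|^2\big)f'+O\big(e^{-5\kappa|y|}(|f|+|f|_0)\big).
\end{equation}
With $q=q[f]$ and $\mathcal T=(\alpha|f|^2-m_2)q-\frac12a_c|f|^4-\frac23b|f|^6$, the local laws are
\begin{equation}\label{laws}
\begin{aligned}
\partial_t|f|^2+\big(2q+\tfrac\alpha2|f|^4-m_2|f|^2\big)'&=2\Im(\bar fH),\\
\partial_tq+\big(2|f'|^2-\tfrac12(|f|^2)''+\mathcal T+\Re(\bar fH)\big)'&=-\tfrac12\dot c|f|^2+2\Re(\bar f'H).
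\end{aligned}
\end{equation}
They also hold for $U$, with $H=0$. For a soliton, \eqref{orth} gives $\int(|U|^2-|f|^2)=M_j$ and $\int(q[U]-q[f])=P_j-\frac12cM_j$. Subtracting the laws for $U$ and $f$ and integrating, we obtain
\begin{equation}\label{prod}
\dot M_j=-2\Im\int\bar fH,\qquad\dot P_j-\tfrac12c\dot M_j=-2\Re\int\bar f'H.
\end{equation}

Let $I=\int\psi q$ and $N=\int\psi|f|^2$. By \eqref{laws},
\begin{equation}\label{dI}
\Lambda\big(\dot I+\tfrac12\dot cN\big)=2\norm{(\zeta f)'}_{L^2}^2+\int(\zeta\zeta''-\zeta'^2)|f|^2+\int\zeta^2\mathcal T+\Lambda\Re\int(2\psi\bar f'+\psi'\bar f)H.
\end{equation}
For the sign $-$, we add $\Lambda(\dot P_j-\frac12c\dot M_j)$ to both sides. By \eqref{prod}, this replaces $\psi_-$ by $\psi_--1$ in the last term.

Both $\Lambda\psi_+$ and $\Lambda(\psi_--1)$ are $O(1+|y|)$ with bounded derivative, uniformly in $A$. The product of $\bar f'$ with the first term of \eqref{H} is purely imaginary. So the last term of \eqref{dI} is $O(|f|_0|f|_1)$. The second term is $O(|f|_0^2)$, since $\zeta\zeta''-\zeta'^2$ is bounded and supported in $[-1,1]$.

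We estimate $\int\zeta^2\mathcal T$ for the sign $+$; the other case is symmetric. Up to an error $\eta$, we may cut $f$ off smoothly to $|y|\leq\ell(t)/2$. Then $\norm f_{H^1(y>-1)}\lesssim\delta_1$. Put $F=\zeta f$ and $J=\int_0^\infty\zeta^2|f|^4$. As in \cite{KMM}, an integration by parts gives
\[
J=\int_0^\infty e^{2y/A}|F|^4\leq2A\int_0^\infty e^{2y/A}|F|^3|F'|\lesssim A\delta_1J^{1/2}\norm{F'}_{L^2}.
\]
Thus $J\lesssim A^2\delta_1^2\norm{F'}_{L^2}^2$. Since $\zeta^2q[f]=q[F]$, we get
\[
\Big|\int\zeta^2\mathcal T\Big|\lesssim J+\delta_1\big(J^{1/2}+|m_2|\big)\norm{F'}_{L^2}+|f|_0|f|_1+\eta.
\]
For $\delta_1$ small, the integral is therefore at most $\norm{(\zeta f)'}_{L^2}^2+C|f|_0|f|_1+\eta$ in absolute value.

Finally, the integral in the definition of $Q_j^\pm$ equals $I+\frac12(c-c_j^0)N$. The expression
\[
\big[(c-c_j^0)N\big]_0^t-\int_0^t\dot cN
\]
does not change when $N$ is replaced by $N-N(0)$. By \eqref{Qbd}, \eqref{mod} and $D\lesssim\delta_1$, it is $O(\delta_1(D+Y))$. The same bound holds for $\int_0^t(c-c_j^0)\dot M_j$. Integrating \eqref{dI} in time proves the lemma.
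\end{proof}

\begin{lemma}\label{vir2}
For $A$ large, in the variables \eqref{nl},
\[
\int_0^T\!\!\int\zeta_-^2(n^2+v^2+\sigma'^2)\lesssim AD+\delta_1Y+\int_0^T|f_0|_0|f_0|_1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K(y,n,z)=(\rho+n)v^2+\frac12W''(\rho)n^2-\frac13gn^3$, where $v=z+\frac\alpha4n$. On $y\leq1$, equation \eqref{eqU} becomes
\[
n_t=-(\mathcal K_z)'+m_2(\rho+n)',\qquad z_t=-(\mathcal K_n)'+(\sigma''+\sigma'^2+2r\sigma')'+m_2\big(z-\tfrac\alpha4\rho\big)'.
\]
Let $\psi=-\int_y^\infty\zeta_-^2$ and $\Psi=\rho\psi$. Since $\psi\leq0$ and $\rho'<0$, the function $\Psi_1=\Psi'+2r\Psi=\rho\zeta_-^2+2\rho'\psi$ is nonnegative. Also $\Psi'-2r\Psi=\rho\zeta_-^2$. We use $n'=2(\rho+n)\sigma'+2rn$ and integrate by parts:
\begin{align*}
\frac d{dt}\int\Psi nz={}&\int\Psi'\big((\rho+2n)v^2+\tfrac12W''(\rho)n^2-\tfrac23gn^3\big)-\Psi\rho'(v^2-gn^2)\\
&+\int\big(\rho\zeta_-^2(\rho+n)+\Psi_1(2\rho+n)\big)\sigma'^2+\Psi_1'n\sigma'\\
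&+m_2\int\Psi\rho'\big(z-\tfrac\alpha4n\big)-\Psi'nz.
\end{align*}
The coefficient of $v^2$ is $\rho^2\zeta_-^2+2n\Psi'$; this is the reason for the factor $\rho$ in $\Psi$. On $y\leq1$, uniformly in $A$, we have $\rho\gtrsim1$ and
\[
|\rho'\psi|+|W''(\rho)-W''(\rho_*)|\lesssim e^{-5\kappa|y|},\qquad|\Psi_1'|\lesssim A^{-1}\zeta_-^2+e^{-5\kappa|y|}.
\]
Moreover $W''(\rho_*)>0$, $|n|\lesssim\min(\delta_1,|f_0|)$, $|m_2|\lesssim|f_0|_0\lesssim\delta_1$ and $|v|+|\sigma'|\lesssim|f_0|+|f_0'|$. For $A$ large and $\delta_1$ small we obtain
\[
\frac d{dt}\int\Psi nz\geq C^{-1}\int\zeta_-^2(n^2+v^2+\sigma'^2)-C|f_0|_0|f_0|_1-C\delta_1|f_0|_1^2.
\]
Since $|\int\Psi nz|\lesssim AD$, the lemma follows.
\end{proof}

\subsection{Local decay}

\begin{lemma}\label{decay}
The estimate \eqref{Y} holds, with a constant independent of $A$, $\tau$ and $T$.
\end{lemma}

\begin{proof}
Fix $j$ and write $f=f_j$. We apply the last two lemmas with $A$ replaced by a large number $R\geq2/\kappa$. This number is fixed below, before $A$ is chosen.

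The function $F=\zeta_+f$ vanishes at $y=-1$, so $|F(y)|\leq(1+y)^{1/2}\norm{F'}_{L^2}$. On $y>0$ we have $f=e^{y/R}F$. Hence the parts of $\cN_R(f)$ and $|f|_1^2$ on $y>0$ are $O(\norm{F'}_{L^2}^2)$, uniformly in $R$. For a soliton the side $y<0$ is symmetric.

For the half-kink, $w=f/\phi$ satisfies $|w'|^2\lesssim n^2+v^2+\sigma'^2$ and $2\Re w=n/\rho-|w|^2$ on $y<0$. We bound $w$ by integrating $w'$ from $y=0$, and we note that $\int_{-R}^0|w|^4\leq C_R\delta_1|f|_1^2$.

In both cases, Lemmas \ref{vir} and \ref{vir2}, the bound \eqref{Qbd} and Young's inequality give
\begin{equation}\label{V}
\int_0^T\cN_R(f)+|f|_1^2\leq C\int_0^T|f|_0^2+C_R(D+\delta_1Y),
\end{equation}
where $C$ does not depend on $R$.

We now view $f$ as $\R^2$-valued. We complexify the real linear map $\mathcal A(f,m)=-i(\cL f+m_1\phi+im_2\phi')$, and we write $\mathbf i$ for the new imaginary unit. We claim that for each $\epsilon>0$ there is $R$ such that, for all $\lambda\in\R$ and all complexified $(F,m)$,
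\begin{equation}\label{res}
|F|_0^2\leq\epsilon\big(\cN_R(F)+|F|_1^2+|m|^2\big)+R\norm{\mathbf i\lambda F-\mathcal A(F,m)}_{H^{-1}(-R,R)}^2+R\sum_Z|\scal{F,Z}|^2.
\end{equation}
Here $Z$ runs over the test functions in \eqref{orth} at $p_j^0$.

If not, there are counterexamples $(\lambda_R,F_R,m_R)$ with $R\to\infty$ and $|F_R|_0=1$. Then $\cN_R(F_R)+|F_R|_1^2+|m_R|^2\leq1/\epsilon$. Bounded sets for $|\cdot|_1$ are relatively compact for $|\cdot|_0$. Along a subsequence, $(F_R,m_R)$ therefore converges to some $(F,m)$ with $|F|_0=1$, $\cN_\infty(F)<\infty$ and $\scal{F,Z}=0$. Since $\lambda_RF_R$ is bounded in $H^{-1}_{\rm loc}$, the numbers $\lambda_R$ are bounded. In the limit, $\mathbf i\lambda F=\mathcal A(F,m)$ for some real $\lambda$. Lemma \ref{liou}, applied to the real and imaginary parts of $e^{\mathbf i\lambda t}(F,m)$, gives $F=0$. This contradiction proves \eqref{res}.

Let $\chi(t)=\min(1,t,T-t)$ on $[0,T]$ and $\chi=0$ elsewhere. Apply \eqref{res} to the Fourier transform in time of $\chi\cdot(f,m)$, and integrate in $\lambda$. By \eqref{lin},
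\[
\partial_t(\chi f)-\mathcal A(\chi f,\chi m)=\dot\chi f-i\chi\cE.
\]
We also have $|f|_0^2\lesssim D$, $|m|\lesssim|f|_1$ and $|\scal{f,Z}|\lesssim\delta_1|f|_0$. By Plancherel's theorem,
\[
\int_0^T|f|_0^2\leq C\epsilon\int_0^T\big(\cN_R(f)+|f|_1^2\big)+C_R(D+\delta_1Y).
\]
We fix $\epsilon$ small, and then $R$, and we insert this bound into \eqref{V}. Summing over $j$ gives $Y\leq C(D+\delta_1Y)$, hence $Y\lesssim D$.
\end{proof}

\subsection{Almost conservation of the mass of a soliton}

By \eqref{mod} and \eqref{Y}, $M_j$ varies by $O(D)$. The next lemma gains the factor $1/A$. The idea is that the mass exchange can be computed from the positive time frequencies of $f_j$ alone, and these do not propagate.

\begin{lemma}\label{mass}
The estimate \eqref{M} holds if $\tau$ is large and $\delta_1$ is small, depending on $A$.
\end{lemma}

\begin{proof}
Let $\chi(s)=\min(1,s/\tau,(t-s)/\tau)$ on $[0,t]$ and $\chi=0$ elsewhere. The left side of \eqref{M} equals $|\int\chi^2\dot M_j|$. Take $\cL,\phi,\nu$ at $p_j^0$, and write $\cL=-\partial_y^2+\nu+\mathcal V$. The operator $\mathcal V$ is symmetric and of first order, with coefficients $O(e^{-5\kappa|y|})$. Put
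\[
F=\chi f_j,\qquad H_1=\mathcal VF+\chi m_1\phi+i\chi m_2\phi',\qquad H_2=i\dot\chi f_j+\chi\cE.
\]
By \eqref{lin}, \eqref{mod} and \eqref{Y}, we have $iF_t+F''-\nu F=H_1+H_2$, with
\[
\norm{e^{3\kappa|y|}H_1}_{L^2_{t,y}}\lesssim D^{1/2},\qquad\norm{e^{-2\kappa|y|}H_2}_{L^2_{t,y}}\lesssim(\tau^{-1}+\delta_1)D^{1/2}.
\]
Since $H_1$ is the linear part of $\chi H$ at $p_j^0$, formula \eqref{prod} gives
\begin{equation}\label{m1}
\int\chi^2\dot M_j=-2\Im\iint\overline FH_1+O(\delta_1D).
\end{equation}

Let $\mathcal H$ be the Hilbert transform in time. Then $h=\frac12(F+i\mathcal HF)$ is the projection of $F$ on the frequencies $e^{i\lambda t}$ with $\lambda>0$. The operator $\mathcal H$ is antisymmetric. It commutes with complex conjugation, hence with $\mathcal V$. Therefore $\int\scal{\mathcal HF,\mathcal VF}\,dt=0$. By \eqref{orth}, $\scal{\mathcal HF,\phi}$ and $\scal{\mathcal HF,i\phi'}$ are $O(\delta_1D^{1/2})$ in $L^2_t$. It follows that
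\begin{equation}\label{m2}
2\Im\iint\bar hH_1=\Im\iint\overline FH_1-\int\scal{\mathcal HF,H_1}\,dt=\Im\iint\overline FH_1+O(\delta_1D).
\end{equation}

For $\lambda>0$, the Fourier transform of $h$ solves the elliptic equation
\begin{equation}\label{ell}
\hat h''-(\nu+\lambda)\hat h=\hat H_1+\hat H_2.
\end{equation}
Let $\xi=\min(1,e^{2\kappa(A-|y|)})$. Choose $\tau$ and $\delta_1$ so that $\norm{\xi H_2}_{L^2_{t,y}}\leq D^{1/2}/A$. Multiply \eqref{ell} by $\xi^2\overline{\hat h}$, take the real part, and integrate over $y\in\R$ and $\lambda>0$. Since $|\xi'|\leq2\kappa\xi$ and $6\kappa<\sqrt\nu$, we get
\[
\iint\xi^2(|h|^2+|h'|^2)\lesssim D.
\]
Next, multiply \eqref{ell} by $\xi_1\overline{\hat h}$, where $\xi_1=(1-|y|/A)_+$, and take the imaginary part:
\[
\Big|\Im\iint\xi_1\bar hH_1\Big|\leq\iint|\xi_1'||h||h'|+\iint\xi_1|h||H_2|\lesssim\frac DA.
\]
Finally, $1-\xi_1\leq|y|/A$ and $\xi\geq e^{-2\kappa|y|}$, so $\iint(1-\xi_1)|h||H_1|\lesssim D/A$. Together with \eqref{m1} and \eqref{m2}, this proves the lemma.
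\end{proof}

\end{document}
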